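# Thermodynamically worst quantum-state inputs to any device, to within one bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the most dissipative input to a finite-time quantum process can be found. Entropy production, entropy gain, and loss of free energy are convex in the initial state. Their minimization is therefore tractable, but for general processes their maximization has relied on local search with no global guarantee. We prove three sharp results, with constants independent of the device and its dimension. First, every local maximum of entropy production among pure inputs is within $k_\mathrm{B}$ of the global maximum. Second, a deterministic algorithm, running in time polynomial in the dimension, constructs an input within $k_\mathrm{B}\ln 2$ of the global maximum. Third, guaranteeing any smaller constant is NP-hard. The same statements hold for entropy gain and for loss of free energy, where the threshold is $k_\mathrm{B}T\ln2$. Two examples show that the bound on local maxima is optimal and that it fails for mixed states.

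## I. Introduction

Since Carnot, thermodynamic optimization has mostly asked how little a process can dissipate. A device whose inputs are chosen by its users also raises the opposite question: *which initial state makes it dissipate the most?* For a classical device, one can try each state in turn. A quantum device accepts a continuum of superpositions, any of which might be the worst.

The theory of mismatch cost describes how dissipation grows away from the least dissipative input [1–3]. Riechers, Gupta, Kolchinsky, and Gu [4] set out to construct the extremal inputs to an arbitrary device. They extremized heat and work by diagonalizing thermodynamic operators, and minimized entropy production and related quantities by convex optimization. That minimization can also be done by a quantum Blahut–Arimoto algorithm [5]. However, Ref. [4] obtained the *maximizers* only for processes that overwrite their input. For other processes it offered an ascent algorithm, and cautioned that local maxima need not be global. Worst-case dissipation has since been studied for classical processes [6], where the worst input is a point mass. To our knowledge, the general quantum problem has had neither a dimension-independent guarantee nor a hardness result.

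Here we supply both, and they match. For any finite-dimensional device, the worst input can be found efficiently to within one bit. No smaller constant can be guaranteed unless $\mathrm P=\mathrm{NP}$. We also show that a local maximum among pure states never falls short by more than one nat.

## II. Overview of framework

We work in the setting of Ref. [4]. The protocol and the initial state of the environment are fixed, so the device implements a fixed channel $\mathcal N(\rho)=\sum_{e=1}^m M_e\rho M_e^\dagger$. Its input has dimension $d$ and its output has dimension $d'$, usually equal to $d$. A *type-II quantity* is a positive multiple of

$$
f(\rho)=\operatorname{tr}(\rho\mathcal X)+S(\mathcal N(\rho))-S(\rho), \tag{1}
$$

where $\mathcal X$ is Hermitian and $S(\rho)=-\operatorname{tr}(\rho\ln\rho)$. Quantities linear in $\rho$ are called *type-I*.

Entropy production is $k_\mathrm Bf$ when $k_\mathrm B\mathcal X$ is the expected-entropy-flow operator. Loss of nonequilibrium free energy is $k_\mathrm BTf$ when $-k_\mathrm BT\mathcal X$ is the expected-energy-change operator. Entropy gain corresponds to $\mathcal X=0$. Both $\mathcal X$ and $\mathcal N$ are determined by the behavior of $d^2$ linearly independent test inputs [4], and we take them as given.

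Since $f$ is convex, its maximum $f^*$ is attained on a pure state [4]. We write $f(\psi)$ for $f(|\psi\rangle\langle\psi|)$. To each vector $\chi$ we assign the $d'\times m$ matrix

$$
A(\chi)=\sum_{e=1}^m M_e|\chi\rangle\langle e| . \tag{2}
$$

This map is a linear isometry for the Hilbert–Schmidt norm $\|\cdot\|_2$, and $A(\chi)A(\chi)^\dagger=\mathcal N(|\chi\rangle\langle\chi|)$. Conversely, every such isometry defines a channel. With $F(A)=-\operatorname{tr}(AA^\dagger\ln AA^\dagger)$ and $N=\|\chi\|^2$, we have

$$
N f\bigl(\chi/\sqrt N\bigr)=\langle\chi|\mathcal X|\chi\rangle+F(A(\chi))+N\ln N . \tag{3}
$$

Both sides are understood to vanish at $\chi=0$.

Sec. III bounds type-II quantities by type-I quantities, and Sec. IV uses this bound to control local maxima. Sec. V constructs an input within one bit of the worst. Sec. VI shows that this accuracy is optimal. Sec. VII treats restricted sets of inputs, and Secs. VIII and IX give examples. The longer derivations are in the appendices.

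## III. Type-I bounds on type-II quantities

For a pure input, the output and the environment have the same entropy. The following bound uses trial states for both at once.

**Lemma 1.** *Let $\sigma$ and $\omega$ be positive definite matrices of sizes $d'$ and $m$. Let $\mathcal K$ be the positive superoperator $\mathcal K(B)=\sigma B+B\omega$. Then, whenever $\|B\|_2=1$,*

$$
F(B)\le-\langle B,(\ln\mathcal K)B\rangle+\ln(\operatorname{tr}\sigma+\operatorname{tr}\omega). \tag{4}
$$

*Proof.* Take the singular value decomposition $B=\sum_i\sqrt{p_i}\,E_i$, with $E_i=|u_i\rangle\langle v_i|$. The $E_i$ are orthonormal, and

$$
\langle E_i,\mathcal K E_j\rangle=\delta_{ij}q_i,\qquad q_i=\langle u_i|\sigma|u_i\rangle+\langle v_i|\omega|v_i\rangle .
$$

Jensen's operator inequality [7] gives $V^\dagger(\ln\mathcal K)V\le\ln(V^\dagger\mathcal KV)$ for every isometry $V$. Applying it to the inclusion of $\operatorname{span}\{E_i\}$ yields $\langle B,(\ln\mathcal K)B\rangle\le\sum_ip_i\ln q_i$. Finally, $\sum_ip_i\ln(q_i/p_i)\le\ln\sum_iq_i\le\ln(\operatorname{tr}\sigma+\operatorname{tr}\omega)$. ∎

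Any pure input $\psi$ supplies trial states. Put $A=A(\psi)$, fix $\delta>0$, and take

$$
\sigma=\tfrac12(AA^\dagger+\delta),\qquad \omega=\tfrac12(A^\dagger A+\delta),\qquad c_\delta=\ln\bigl[1+\tfrac\delta2(d'+m)\bigr].
$$

Define a Hermitian operator $\mathcal Y_\delta$ on the input space by its values on unit vectors:

$$
\langle\phi|\mathcal Y_\delta|\phi\rangle=\langle\phi|\mathcal X|\phi\rangle-\langle A(\phi),(\ln\mathcal K)A(\phi)\rangle+c_\delta . \tag{5}
$$

Lemma 1 gives $f(\phi)\le\langle\phi|\mathcal Y_\delta|\phi\rangle$. By convexity, $f(\rho)\le\operatorname{tr}(\rho\mathcal Y_\delta)$ for every $\rho$. The largest eigenvalue of $\mathcal Y_\delta$ thus bounds the behavior of all inputs.

## IV. Local maxima of type-II objectives

Convexity makes every local minimum of $f$ global. Maxima obey an approximate version of this rule.

**Theorem 1.** *Let $\psi$ be a local maximum of $f$ among pure states. Then every input $\rho$ satisfies*

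$$
f(\rho)\le f(\psi)+1-\langle\psi|\rho|\psi\rangle . \tag{6}
$$

*In particular, $f^*\le f(\psi)+1$. The constant $1$ cannot be lowered.*

The reason is that a perturbation $\psi+z\phi$ has a free phase. After averaging over that phase, the curvature of $f$ toward $\phi$ is bounded below in terms of $\mathcal Y_\delta$, which in turn bounds the value of $f$ at $\phi$ itself. Specifically, App. A shows that a local maximum obeys

$$
\mathcal Y_\delta+|\psi\rangle\langle\psi|\le\bigl[f(\psi)+1+c_\delta\bigr]I \tag{7}
$$

for every $\delta>0$. Taking the trace against $\rho$ and letting $\delta\to0$ gives Eq. (6). Sharpness is shown in Sec. VIII.

Gour and Friedland [8] computed the Hessian of the output entropy, and its phase average, in their study of local minima. The additional step here is to combine that average with Lemma 1, which turns it into a global bound at local maxima.

Eq. (7) is also a test that can be applied to any candidate $\psi$. If it holds, it certifies $f^*\le f(\psi)+1+c_\delta$. If it fails along $\phi$, then App. A shows that some arbitrarily small perturbation $\psi+z\phi$ increases $f$.

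## V. Constructing the worst input to within one bit

A natural convex relaxation replaces the entropy of a pure input's output by the smaller of the output and environment entropies of a mixed input. This is the entropic bound on entanglement of assistance [9], which is tight in the many-copy limit [10].

For a single use of the device, that bound has unbounded error. Let $A(\chi)$ be block diagonal, with half of the $2r$ components of $\chi$ in a row and the other half in a column. Every pure input then has output entropy at most $\ln2$. Yet the maximally mixed input gives both entropies the value $\ln 2+\tfrac12\ln r$. We therefore need a relaxation that resolves the spectrum of the output.

### A. Relaxation by spectral bands

Fix $0<\eta\le1$. Let $x_k=(1+\eta)^{-k}$ for $k=0,\dots,L$, where $L$ is the least integer with $x_L\le\eta/d'$. Band $k<L$ is the interval $(x_{k+1},x_k]$, and band $L$ is $(0,x_L]$.

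Consider a random vector $\chi$ and random $d'\times m$ matrices $A_1,\dots,A_L$. Define $A_0$ by requiring $\sum_{k=0}^LA_k=A(\chi)$. We impose

$$
\mathbb E\|\chi\|^2=1, \tag{8a}
$$

$$
\mathbb E\,A_kA_l^\dagger=0,\qquad \mathbb E\,A_k^\dagger A_l=0\qquad(k\ne l), \tag{8b}
$$

$$
\sum_k\frac{\mathbb E\,A_kA_k^\dagger}{x_k}\le I,\qquad \sum_k\frac{\mathbb E\,A_k^\dagger A_k}{x_k}\le I, \tag{8c}
$$

and maximize

$$
R=\mathbb E\langle\chi|\mathcal X|\chi\rangle+\sum_kw_k\ln\frac1{x_k},\qquad w_k=\mathbb E\|A_k\|_2^2 . \tag{9}
$$

Eqs. (8a) and (8b) imply $\sum_kw_k=1$.

Stack the entries of $(\chi,A_1,\dots,A_L)$ into a vector $z$. Every expectation above is linear in $C=\mathbb E\,zz^\dagger$, and every $C\ge0$ arises from some random $z$. This is therefore a semidefinite program of size $d+Ld'm$. Call its optimum $R^*$.

**Lemma 2.** *The optimum satisfies $f^*\le R^*+2\eta$.*

*Proof.* Let $\chi$ be a fixed maximizer of $f$, and write $A(\chi)=\sum_i\sqrt{p_i}|u_i\rangle\langle v_i|$. Let $A_k$ collect the terms with $p_i$ in band $k$. Orthogonality of the singular vectors gives Eq. (8b). Since $p_i\le x_k$ throughout band $k$, Eq. (8c) holds too.

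At this feasible point, $f^*-R=\sum_ip_i\ln(x_{k(i)}/p_i)$, where $k(i)$ is the band of $p_i$. The bands $k<L$ contribute at most $\ln(1+\eta)\le\eta$. The last band contributes at most $d'x_L/e\le\eta$. ∎

### B. From the relaxation to an input

We say that $z$ has *Gaussian fourth moments* if any four linear functions $a,b,c,e$ of $z$ satisfy

$$
\mathbb E[a\bar bc\bar e]=\mathbb E[a\bar b]\,\mathbb E[c\bar e]+\mathbb E[a\bar e]\,\mathbb E[c\bar b]. \tag{10}
$$

The central estimate is the following.

**Lemma 3.** *If $z$ takes finitely many values, satisfies Eqs. (8), and has Gaussian fourth moments, then*

$$
\mathbb E\,F(A(\chi))\ge\sum_kw_k\ln\frac1{x_k}-\ln2 . \tag{11}
$$

App. B gives the proof. The loss of exactly one bit comes from the two pairings in Eq. (10). One is controlled by the output constraint in Eq. (8c), and the other by the environment constraint.

Two-sided constraints and fourth-moment estimates of this kind originate in work on the noncommutative Grothendieck and Khintchine inequalities [11, 12], made algorithmic by Naor, Regev, and Vidick [13]. Those results give multiplicative bounds on the trace norm. The division into spectral bands is what produces an additive bound on entropy.

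Only a short list of inputs needs to be tried. Let $q$ be the least power of two with $q\ge\max(d,8)$. Fix a function from the field $\mathbb F_q$ to $\{0,\pm1\pm i\}$ that takes the value $0$ on half of the field and each other value on one eighth. Evaluate each polynomial of degree at most three at $d$ fixed distinct points of $\mathbb F_q$, and apply this function to the values.

This gives a list $\mathcal G$ of $q^4=O(d^4)$ vectors $g\in\mathbb C^d$. For a uniformly random member of the list, any four coordinates are independent. This is a standard derandomization device, used similarly in Ref. [14].

> **Algorithm to obtain an input within one bit of $\operatorname{argmax}f$**
>
> From $d^2$ test inputs, construct $\mathcal X$ and Kraus operators for $\mathcal N$. Set $\eta=1/(16d^2)$.
>
> 1. Maximize Eq. (9) subject to Eqs. (8).
> 2. Read off the density matrix $\bar\rho=\mathbb E|\chi\rangle\langle\chi|$ from the solution.
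> 3. Normalize each nonzero vector $\sqrt{\bar\rho}\,g$ with $g\in\mathcal G$, and evaluate $f$ on it.
> 4. Return the state $\psi$ with the largest value.

**Theorem 2.** *For any device and any type-II objective, the algorithm returns a pure input $\psi$ with*

$$
f^*-\ln2\le f(\psi)\le f^* . \tag{12}
$$

*It is deterministic, and runs in time polynomial in $d$, $d'$, $m$, and the number of bits specifying the entries of $\mathcal X$ and the $M_e$.*

*Proof.* App. C realizes the optimal $C$ by a finitely supported $z$ with Gaussian fourth moments, in which $\chi=\sqrt{\bar\rho}\,g$ and $g$ is uniform on $\mathcal G$. It also shows that $N=\|\chi\|^2$ satisfies $\mathbb E\,N\ln N\ge1/(4d^2)$. Since $\mathbb E\,N=1$, Eq. (3) and Lemmas 2 and 3 give

$$
f(\psi)\ge\mathbb E\bigl[Nf(\chi/\sqrt N)\bigr]\ge R^*-\ln2+\frac1{4d^2}\ge f^*-\ln2+\frac1{8d^2}. \tag{13}
$$

There are $L=O(d^2\log(2dd'))$ bands, so the program has polynomial size. The spare $1/(8d^2)$ absorbs the errors of finite-precision arithmetic, as detailed in App. C. ∎

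For example, no input produces more than $k_\mathrm B\ln2$ of entropy beyond that produced by the returned state. Together with the known minimization methods [4, 5], this brackets the entire range of a type-II quantity for any device.

## VI. One bit is the best efficient guarantee

**Theorem 3.** *Fix any $\epsilon>0$. For devices with $d'=d$ and $\mathcal X=0$, it is NP-hard to distinguish the following cases:*

*(a) some pure input is sent to $I/d$, so that $f^*=\ln d$;*

*(b) $f^*\le\ln d-\ln2+\epsilon$.*

*Hence, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm can guarantee Eq. (12) with a constant smaller than $\ln2$. This conclusion holds separately for entropy gain, for loss of free energy, and for entropy production with a single thermal bath.*

The hardness comes from the theorem of Briët, Regev, and Saket [15] on maximizing the trace norm over a subspace of matrices. Their instances either contain a unitary matrix, or have all trace norms smaller by a factor close to $1/\sqrt2$. The Rényi entropy of order $1/2$ converts this factor into one bit. App. D states their result precisely and builds the device.

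Theorems 2 and 3 together fix the threshold of efficient approximation at exactly $k_\mathrm B\ln2$ for entropy production and $k_\mathrm BT\ln2$ for free energy.

## VII. Worst inputs within a restricted subspace

Suppose that only inputs with $\rho=\sum_j\Pi_j\rho\Pi_j$ are available, for some mutually orthogonal projectors $\Pi_j$. The extreme points of this set are the pure states supported in a single block. Theorem 1 applies within each block. Running the algorithm on every block and keeping the best result gives the guarantee of Theorem 2 for the restricted set.

### A. Classical systems

When every $\Pi_j$ has rank one, there are at most $d$ extreme points, and the maximum is found exactly by enumeration. This is the point-mass situation of Ref. [6]. The hardness in Theorem 3 is thus due to coherence among the inputs.

## VIII. Example 1: A dephasing device that saturates the local bound

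Consider a qutrit device that measures in the Fourier basis and stores the outcome. With $\zeta=e^{2\pi i/3}$, take

$$
M_j=\tfrac1{\sqrt3}|j\rangle\bigl(\langle0|+\zeta^j\langle1|+\zeta^{2j}\langle2|\bigr),\qquad j=0,1,2 .
$$

Let $\mathcal X=\operatorname{diag}(0,\lambda,-\mu)$, with $0<\lambda<1$ and $\mu=1/(1-\lambda)$. Then $k_\mathrm BTf$ is the loss of free energy when the initial Hamiltonian is $k_\mathrm BT\mathcal X$ and the final Hamiltonian vanishes.

Near $|0\rangle$, write $\psi=\sqrt{1-s^2}\,|0\rangle+a|1\rangle+b|2\rangle$, where $s^2=|a|^2+|b|^2$. The outcome probabilities are $(1+u_j)/3$, with $\sum_ju_j=0$ and

$$
u_j=2\operatorname{Re}[(a+\bar b)\zeta^j]+O(s^2).
$$

Expanding the entropy gives

$$
f(\psi)=\ln3-|a+\bar b|^2+\lambda|a|^2-\mu|b|^2+O(s^3). \tag{14}
$$

The quadratic form is negative definite, because $\lambda<1$ and $(1-\lambda)(1+\mu)=2-\lambda>1$. So $|0\rangle$ is a strict local maximum with value $\ln3$. The global maximum is $f(|1\rangle)=\ln3+\lambda$. Letting $\lambda\to1$ shows that the constant in Theorem 1 is optimal, already for a qutrit.

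## IX. Example 2: A trap among mixed states

The ascent algorithm of Ref. [4] moves through mixed states, where Theorem 1 has no analogue. Let $d=r+1$ and $P=I-|0\rangle\langle0|$, and take

$$
\mathcal N(\rho)=P\rho P+\langle0|\rho|0\rangle\,P/r,\qquad \mathcal X=-|0\rangle\langle0| .
$$

Then $f(P/r)=0$, while $f(|0\rangle)=\ln r-1$. We claim that $P/r$ is nevertheless a local maximum among all density matrices.

Let $\rho\to P/r$, and put $p=\langle0|\rho|0\rangle$. Let $S_0$ be the sum of $-x\ln x$ over the $r$ eigenvalues of the block $P\rho P$. The slope of $-x\ln x$ at $1/r$ is $\ln r-1$, so

$$
S(\mathcal N(\rho))=S_0+p\,[\ln r-1+o(1)].
$$

By eigenvalue interlacing, the spectrum of $\rho$ is obtained from these $r$ eigenvalues and one zero by nonnegative increments summing to $p$. The slope of $-x\ln x$ near zero exceeds $\ln r-1$. Therefore

$$
S(\rho)\ge S_0+p\,[\ln r-1-o(1)].
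$$

Hence $f(\rho)\le-p\,[1-o(1)]\le0$ near $P/r$.

A mixed local maximum can thus fall short by $\ln(d-1)-1$. Restricting the search to pure states removes every trap deeper than one nat.

## X. Conclusion

We have given global guarantees for the extremal-input problem that Ref. [4] left to local search. For any finite-dimensional device, pure local maxima of type-II quantities lie within one nat of the global maximum. An input within one bit can be constructed in polynomial time, and any smaller constant is NP-hard to guarantee. With $\mathcal X=0$, the same results apply to finding the most entangled state in a bipartite subspace.

The guarantees are additive, so they are most informative when dissipation varies over many bits. The running time is polynomial in the Hilbert-space dimension, rather than in the number of qubits, and its degree is large. A faster algorithm attaining one bit would be useful.

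## Appendix A: Curvature at a pure input

Fix unit vectors $\psi$ and $\phi$. Put $A=A(\psi)$ and $B=A(\phi)$. For $z\in\mathbb C$, let $\chi_z=\psi+z\phi$, $A_z=A+zB$, and $N_z=\|\chi_z\|^2$. By Eq. (3), for small $z$,

$$
\begin{aligned}
\Psi(z)&:=N_z\bigl[f(\chi_z/\sqrt{N_z})-f(\psi)\bigr]\\
&=\langle\chi_z|\mathcal X|\chi_z\rangle+F(A_z)+N_z\ln N_z-f(\psi)N_z .
\end{aligned} \tag{A1}
$$

Note that $\Psi(0)=0$. Write $\Delta=\partial_z\partial_{\bar z}$. The mean of a smooth function $u$ over the circle $|z|=r$ is $u(0)+r^2\Delta u(0)+O(r^3)$.

The entropy need not be smooth where the rank of $A_z$ changes, so we separate off its singular part. Let $\ell_t(z)=\ln\det(I+A_zA_z^\dagger/t)$. The identity

$$
\int_0^\infty\Bigl[\ln\Bigl(1+\frac xt\Bigr)-\frac{x}{1+t}\Bigr]dt=x-x\ln x
$$

gives $F(A_z)=\int_0^\delta\ell_t(z)\,dt+F_\delta(z)$, where

$$
F_\delta(z)=\int_\delta^\infty\Bigl[\ell_t(z)-\frac{N_z}{1+t}\Bigr]dt-N_z\bigl[1+\ln(1+\delta)\bigr]. \tag{A2}
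$$

The integrand in Eq. (A2) and its $z$-derivatives are $O(t^{-2})$, locally uniformly in $z$. So $F_\delta$ is smooth and can be differentiated under the integral.

We have $\partial_z\ell_t=\operatorname{tr}[(A_zA_z^\dagger+t)^{-1}BA_z^\dagger]$. Differentiate again, and use $I-A_z^\dagger(A_zA_z^\dagger+t)^{-1}A_z=t(A_z^\dagger A_z+t)^{-1}$, to find

$$
\Delta\ell_t=t\operatorname{tr}\bigl[B^\dagger(A_zA_z^\dagger+t)^{-1}B\,(A_z^\dagger A_z+t)^{-1}\bigr]\ge0 . \tag{A3}
$$

Each $\ell_t$ is therefore subharmonic. It follows that the circle mean of $\int_0^\delta\ell_t\,dt$ is at least its value at $z=0$.

For the smooth part, let $B_{ij}$ be the entries of $B$ in eigenbases of $AA^\dagger$ and $A^\dagger A$. Call the eigenvalues $a_i$ and $b_j$, and put $\mu_{ij}=(a_i+b_j)/2$. Then

$$
\Delta\ell_t(0)=\sum_{i,j}\frac{t\,|B_{ij}|^2}{(a_i+t)(b_j+t)}\ge\sum_{i,j}\frac{t\,|B_{ij}|^2}{(\mu_{ij}+t)^2}.
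$$

We have $\Delta N_z=\sum_{i,j}|B_{ij}|^2=1$, and

$$
\int_\delta^\infty\Bigl[\frac t{(\mu+t)^2}-\frac1{1+t}\Bigr]dt=\ln\frac{1+\delta}{\mu+\delta}-\frac\mu{\mu+\delta}.
$$

The numbers $\mu_{ij}+\delta$ are the eigenvalues of the superoperator $\mathcal K$ in Eq. (5). Consequently,

$$
\Delta F_\delta(0)\ge-\sum_{i,j}|B_{ij}|^2\ln(\mu_{ij}+\delta)-2=-\langle B,(\ln\mathcal K)B\rangle-2 . \tag{A4}
$$

At $z=0$, applying $\Delta$ to the other three terms of Eq. (A1) gives $\langle\phi|\mathcal X|\phi\rangle$, $1+|\langle\psi|\phi\rangle|^2$, and $-f(\psi)$. Altogether, the mean of $\Psi$ over $|z|=r$ is at least

$$
r^2\Bigl[\langle\phi|\mathcal Y_\delta|\phi\rangle+|\langle\psi|\phi\rangle|^2-f(\psi)-1-c_\delta\Bigr]-O(r^3). \tag{A5}
$$

If the bracket is positive, then $\Psi$ is positive somewhere on every sufficiently small circle. At a local maximum, the bracket must therefore be nonpositive for every $\phi$. This is Eq. (7). ∎

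## Appendix B: Proof of the one-bit entropy bound

Write $A=A(\chi)=\sum_kA_k$. We start from

$$
F(A)=\int_0^\infty\Bigl\{\operatorname{tr}\bigl[A^\dagger(AA^\dagger+t)^{-1}A\bigr]-\frac{\|A\|_2^2}{1+t}\Bigr\}dt . \tag{B1}
$$

For any matrix $Y$, expanding $\|(AA^\dagger+t)^{1/2}Y-(AA^\dagger+t)^{-1/2}A\|_2^2\ge0$ gives

$$
\operatorname{tr}\bigl[A^\dagger(AA^\dagger+t)^{-1}A\bigr]\ge2\operatorname{Re}\operatorname{tr}(Y^\dagger A)-t\|Y\|_2^2-\|A^\dagger Y\|_2^2 . \tag{B2}
$$

We choose

$$
Y=\sum_k\frac{A_k}{y_k+t},\qquad y_k=2x_k .
$$

Both $A$ and $Y$ are linear in $z$. Applying Eq. (10) entrywise to $\operatorname{tr}(Y^\dagger AA^\dagger Y)$ yields

$$
\mathbb E\|A^\dagger Y\|_2^2=\operatorname{tr}\bigl(\mathbb E[AA^\dagger]\,\mathbb E[YY^\dagger]\bigr)+\operatorname{tr}\bigl(\mathbb E[Y^\dagger A]\,\mathbb E[A^\dagger Y]\bigr). \tag{B3}
$$

Define $P_{kl}=\mathbb E\,A_kA_l^\dagger$, $P=\mathbb E\,AA^\dagger$, and $Q_k=\mathbb E\,A_k^\dagger A$. The two integrals we need are

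$$
\kappa_{kl}=\int_0^\infty\frac{dt}{(y_k+t)(y_l+t)}
$$

and

$$
\int_0^\infty\Bigl[\frac1{y_k+t}+\frac1{y_l+t}-\frac t{(y_k+t)(y_l+t)}-\frac1{1+t}\Bigr]dt=y_k\kappa_{kl}-\ln y_k .
$$

Substituting Eqs. (B2) and (B3) into Eq. (B1) gives

$$
\begin{aligned}
\mathbb E\,F(A)\ge{}&\sum_{k,l}(y_k\kappa_{kl}-\ln y_k)\operatorname{Re}\operatorname{tr}P_{kl}\\
&-\sum_{k,l}\kappa_{kl}\operatorname{tr}(PP_{kl})-\sum_{k,l}\kappa_{kl}\operatorname{tr}(Q_kQ_l^\dagger).
\end{aligned} \tag{B4}
$$

So far we have not used the constraints. By Eq. (8b), $P_{kl}=0$ for $k\ne l$, and $Q_k=\mathbb E\,A_k^\dagger A_k\ge0$. Moreover, $\kappa_{kk}=1/y_k$, and $\operatorname{tr}P=\sum_k\operatorname{tr}Q_k=\sum_kw_k=1$.

The first sum in Eq. (B4) is then

$$
\sum_kw_k(1-\ln y_k)=1-\ln2+\sum_kw_k\ln\frac1{x_k}.
$$

By the first constraint in Eq. (8c), the second sum is

$$
\operatorname{tr}\Bigl(P\sum_k\frac{P_{kk}}{2x_k}\Bigr)\le\frac12 .
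$$

For the third sum, the arithmetic–geometric mean inequality gives $\kappa_{kl}\le\frac12(y_k^{-1}+y_l^{-1})$. The numbers $\operatorname{tr}(Q_kQ_l)$ are nonnegative and symmetric in $k,l$. By the second constraint in Eq. (8c), the third sum is therefore at most

$$
\operatorname{tr}\Bigl(\sum_kQ_k\sum_l\frac{Q_l}{2x_l}\Bigr)\le\frac12 .
$$

Combining the three estimates proves Eq. (11). ∎

## Appendix C: The candidate inputs and finite precision

### 1. Realizing the second moments

Write the solution in block form, with the $\chi$ coordinates first:

$$
C=\begin{pmatrix}\bar\rho&Z^\dagger\\Z&W\end{pmatrix}.
$$

Put $Z'=Z\bar\rho^{-1/2}$, with the inverse taken on the support. Positivity of $C$ implies $Z=Z'\sqrt{\bar\rho}$ and $W-Z'Z'^\dagger\ge0$. Hence $C=\sum_jz_jz_j^\dagger$, where the $\chi$ component of $z_j$ is the $j$th column of $\sqrt{\bar\rho}$ for $j\le d$, and vanishes for $j>d$.

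Let $z=\sum_jg_jz_j$. Draw $(g_1,\dots,g_d)$ uniformly from $\mathcal G$, and draw the remaining $g_j$ independently with the same one-coordinate distribution. These extra coordinates appear only in the proof.

Each $g_j$ has a distribution invariant under multiplication by $i$, with $\mathbb E|g_j|^2=1$ and $\mathbb E|g_j|^4=2$. Any four of the $g_j$ are independent. Therefore

$$
\mathbb E\,g_j\bar g_k=\delta_{jk},\qquad \mathbb E\,g_j\bar g_kg_l\bar g_n=\delta_{jk}\delta_{ln}+\delta_{jn}\delta_{lk}.
$$

So $z$ has second moments $C$, satisfies Eq. (10), and has $\chi=\sqrt{\bar\rho}\,g$. The distribution of $\chi$, weighted by $N$, is a finite stand-in for the Scrooge ensemble of $\bar\rho$ [16].

Now $N=g^\dagger\bar\rho g$ lies in $[0,2d]$. It has mean $1$ and variance $\operatorname{tr}\bar\rho^2\ge1/d$. On this interval the second derivative of $N\ln N$ is at least $1/(2d)$, so

$$
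N\ln N\ge N-1+\frac{(N-1)^2}{4d}.
$$

Taking expectations gives $\mathbb E\,N\ln N\ge1/(4d^2)$.

### 2. Finite precision

Keep Eq. (8a) exact. Allow each matrix entry in Eq. (8b) to have modulus up to $\delta$, and replace $I$ by $(1+\delta)I$ in Eq. (8c), where $0<\delta\le1$. Below, "poly" denotes a polynomial in $d,d',m$. Both $L$ and $1/x_L$ are bounded by such a polynomial.

The enlarged feasible set is convex, contains the original one, and has $\operatorname{tr}C\le1+2d'L$. Within the hyperplane (8a), it contains a ball of radius $\delta/\mathrm{poly}$ around an explicit point. To get this point, give $\chi$ the second moments $I/d$, and let the entries of $A_1,\dots,A_L$ be independent centered noise of variance $\delta/\mathrm{poly}$.

The ellipsoid method [17] therefore finds a point of the enlarged set with $R\ge R^*-\delta$, in time polynomial in the input size and $\log(1/\delta)$.

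Eq. (B4) remains valid at this point. It has polynomially many terms, with polynomially bounded coefficients since $\kappa_{kl}\le1/y_L$. Every term previously discarded using Eq. (8b) now contains a factor of modulus at most $\delta$, and all other second moments are polynomially bounded. The relaxed Eq. (8c) costs only a factor $1+\delta$. Thus Eq. (11) holds up to an error $\delta\cdot\mathrm{poly}$.

Finally, discard candidates with $N<\delta$. They carry total weight at most $\delta$ in Eq. (13), and $f$ varies over pure states by at most $2\|\mathcal X\|+\ln d'$. The remaining candidates, and their values of $f$, can be computed to accuracy $\delta$ in polynomial time, using the continuity bound for entropy [18]. A choice of $\delta$ with polynomially many bits keeps the total error below $1/(8d^2)$.

## Appendix D: Devices whose worst input is hard to find

### 1. The trace-norm problem

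For a $D\times D$ matrix, write $\|B\|_{S_1}=D^{-1}\operatorname{tr}\sqrt{B^\dagger B}$. We use the following result, which is the content of the completeness and soundness lemmas in Sec. 3 of Ref. [15].

*Suppose that linear maps $\Lambda_n$ from $\mathbb C^n$ to square matrices have these properties:*

1. *$\|\Lambda_n(a)\|_{S_1}\le\|a\|_2$, with equality on standard basis vectors.*
2. *For every $\gamma>0$ there is a $\delta>0$, independent of $n$, such that $\|\Lambda_n(a)\|_{S_1}>(2^{-1/2}+\gamma)\|a\|_2$ implies $\|a\|_4>\delta\|a\|_2$.*

*Then for every $\gamma>0$ there is an $n$ for which the following problem is NP-hard. The input is a finite set $V$ and a subspace $\mathcal H\subseteq(\mathbb C^n)^V$, specified by linear equations with coefficients $0,\pm1$. One must distinguish:*

- *Yes: $\mathcal H$ contains a vector $(a_v)_{v\in V}$ in which every $a_v$ is a standard basis vector.*
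- *No: every $(a_v)\in\mathcal H$ satisfies*

$$
\frac1{|V|}\sum_v\|\Lambda_n(a_v)\|_{S_1}\le(2^{-1/2}+\gamma)\Bigl(\frac1{|V|}\sum_v\|a_v\|_2^2\Bigr)^{1/2}. \tag{D1}
$$

We use a minor variant of the Clifford-algebra map of Ref. [15], and verify its properties here. Let $\Gamma_1,\dots,\Gamma_n$ be anticommuting Hermitian Pauli strings on $n$ qubits. Put

$$
\Gamma(a)=\sum_ja_j\Gamma_j,\qquad \Lambda_n(a)=\bigoplus_{w\in\{1,i\}^n}\Gamma(w_1a_1,\dots,w_na_n).
$$

For $a=u+iv$ with $u,v$ real, we have $\Gamma(a)^\dagger\Gamma(a)=\|a\|_2^2I+T$, where $T=i[\Gamma(u),\Gamma(v)]$. The matrix $T$ is Hermitian and traceless, and

$$
T^2=4\bigl[\|u\|^2\|v\|^2-(u\cdot v)^2\bigr]I=\Bigl(\|a\|_2^4-\bigl|\textstyle\sum_ja_j^2\bigr|^2\Bigr)I .
$$

Its two eigenvalues thus have equal multiplicity, which gives $\|\Gamma(a)\|_{S_1}^2=\frac12\bigl(\|a\|_2^2+|\sum_ja_j^2|\bigr)$. The numbers $w_j^2$ are independent uniform signs. Averaging over $w$ and using Cauchy–Schwarz, we obtain

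$$
\|\Lambda_n(a)\|_{S_1}^2\le\tfrac12\bigl(\|a\|_2^2+\|a\|_4^2\bigr).
$$

Also, $\Lambda_n$ sends basis vectors to unitaries. Both hypotheses follow. We further note that $\|\Lambda_n(a)\|_2^2=4^n\|a\|_2^2$.

### 2. The channel

Let $D=4^n|V|$. The map $J(a)=2^{-n}\bigoplus_v\Lambda_n(a_v)$ is an isometry from $(\mathbb C^n)^V$ into the $D\times D$ matrices.

Take $d=D+1$, and identify $(\mathbb C^n)^V$ with the first $n|V|\le D$ coordinates of $\mathbb C^d$. Let $\Pi$ be the orthogonal projector onto $\mathcal H$. Define the block-diagonal matrix

$$
A(\psi)=J(\Pi\psi)\oplus\bigl[(I-\Pi)\psi\bigr]^{\mathsf T}, \tag{D2}
$$

whose second block is a single row. This isometry defines a channel with $d'=d$. Its Kraus operators have rational real and imaginary parts and are computable in polynomial time.

For a unit vector $\psi$, let $p=\|\Pi\psi\|^2$ and $a=\Pi\psi/\sqrt p$. With $h$ the binary entropy,

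$$
f(\psi)=h(p)+pF(J(a))\le\ln\bigl(1+e^{F(J(a))}\bigr). \tag{D3}
$$

The case $p=0$ simply gives $f(\psi)=0$.

In a Yes instance, some unit vector $a\in\mathcal H$ has $J(a)J(a)^\dagger=I/D$. Superposing it with the last coordinate vector, with $p=D/d$, produces the output $I/d$.

In a No instance, Eq. (D1) gives $\operatorname{tr}\sqrt{J(a)J(a)^\dagger}\le(2^{-1/2}+\gamma)\sqrt D$ for all unit vectors $a\in\mathcal H$. Concavity of the logarithm gives $F(B)\le2\ln\operatorname{tr}\sqrt{BB^\dagger}$ whenever $\|B\|_2=1$. Hence

$$
f^*\le\ln d+\ln\bigl[(2^{-1/2}+\gamma)^2+1/d\bigr].
$$

Taking direct sums of copies of an instance preserves both cases, by Cauchy–Schwarz, so $d$ may be assumed larger than any given constant. For small $\gamma$, the bound is then at most $\ln d-\ln2+\epsilon$.

An algorithm with error at most $\ln2-2\epsilon$ would distinguish the two cases, since $f$ can be evaluated on the state it returns. This proves Theorem 3 for entropy gain. The claim for free energy follows by taking the initial and final Hamiltonians to vanish.

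### 3. Realization with a thermal bath

Take a bath with a ground state $|0\rangle$ of energy zero and $m$ excited states $|e\rangle$ of energy $E$. It starts in equilibrium at inverse temperature $\beta$, with excited population $p_1\le me^{-\beta E}$.

Let $W=\sum_eM_e\otimes|e\rangle\langle0|$. This is a partial isometry with $W^2=0$, so

$$
U=W+W^\dagger+I-W^\dagger W-WW^\dagger
$$

is unitary. Under $U$, the system undergoes $(1-p_1)\mathcal N+p_1\mathcal N'$ for some channel $\mathcal N'$. For every input, the final excited population of the bath lies in $[1-p_1,1]$.

The entropy flow is $k_\mathrm B\beta$ times the energy gained by the bath. The entropy production $\langle\Sigma\rangle_\rho$ therefore satisfies

$$
\bigl|\langle\Sigma\rangle_\rho/k_\mathrm B-\beta E-f(\rho)\bigr|\le2p_1\beta E+p_1\ln d+h(p_1)
$$

for all $\rho$. Choosing $\beta E=O(\log d)$ makes the right side smaller than any prescribed constant. Up to this error, entropy production equals $k_\mathrm Bf$ plus a known constant, so it inherits the one-bit gap. ∎

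## References

[1] A. Kolchinsky and D. H. Wolpert, J. Stat. Mech. (2017) 083202.

[2] P. M. Riechers and M. Gu, Phys. Rev. E **103**, 042145 (2021).

[3] A. Kolchinsky and D. H. Wolpert, Phys. Rev. E **104**, 054107 (2021).

[4] P. M. Riechers, C. Gupta, A. Kolchinsky, and M. Gu, "Thermodynamically ideal quantum-state inputs to any device," arXiv:2305.00616.

[5] N. Ramakrishnan, R. Iten, V. B. Scholz, and M. Berta, "Computing quantum channel capacities," arXiv:1905.01286.

[6] M. Yousef, B. Ansbacher, and D. H. Wolpert, "Minimax entropy production for arbitrary processes," arXiv:2610.03478.

[7] F. Hansen and G. K. Pedersen, "Jensen's operator inequality," Bull. London Math. Soc. **35**, 553 (2003).

[8] G. Gour and S. Friedland, "The minimum entropy output of a quantum channel is locally additive," arXiv:1105.6122.

[9] D. P. DiVincenzo, C. A. Fuchs, H. Mabuchi, J. A. Smolin, A. Thapliyal, and A. Uhlmann, "Entanglement of assistance," arXiv:quant-ph/9803033.

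[10] J. A. Smolin, F. Verstraete, and A. Winter, "Entanglement of assistance and multipartite state distillation," arXiv:quant-ph/0505038.

[11] U. Haagerup, "The Grothendieck inequality for bilinear forms on C*-algebras," Adv. Math. **56**, 93 (1985).

[12] U. Haagerup and M. Musat, "On the best constants in noncommutative Khintchine-type inequalities," J. Funct. Anal. **250**, 588 (2007).

[13] A. Naor, O. Regev, and T. Vidick, "Efficient rounding for the noncommutative Grothendieck inequality," Theory Comput. **10**, 257 (2014).

[14] N. Alon and A. Naor, "Approximating the cut-norm via Grothendieck's inequality," SIAM J. Comput. **35**, 787 (2006).

[15] J. Briët, O. Regev, and R. Saket, "Tight hardness of the non-commutative Grothendieck problem," Theory Comput. **13**(15), 1 (2017), arXiv:1412.4413.

[16] R. Jozsa, D. Robb, and W. K. Wootters, Phys. Rev. A **49**, 668 (1994).

[17] M. Grötschel, L. Lovász, and A. Schrijver, *Geometric Algorithms and Combinatorial Optimization* (Springer, 1988).

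[18] K. M. R. Audenaert, "A sharp continuity estimate for the von Neumann entropy," J. Phys. A **40**, 8127 (2007).
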